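\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Shapes of Julia Sets by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindsey proved that polynomial Julia sets approximate every Jordan curve, together with its inside and its outside. We give a short proof from the Lagrange interpolation formula, with no conformal mapping, potential theory or approximation theorem.
\end{abstract}

\maketitle

Let $f$ be a polynomial of degree at least two, or any rational map of the Riemann sphere $\Chat$ with an attracting fixed point at $\infty$. As in \cite{Lin15}, we write
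$$\begin{array}{lcl}
\cL(f) &=& \textrm{the set of points whose orbits under } f \textrm{ tend to } \infty,\\
\cK(f) &=& \textrm{the complement of } \cL(f), \textrm{ a compact subset of } \C,\\
\cJ(f) &=& \textrm{the boundary of } \cK(f).
\end{array}$$
For a polynomial, the last two sets are the \emph{filled Julia set} and the \emph{Julia set}.

Theorem \ref{t:trap} shows that if a compact set $E$ contains a disk and does not separate the plane, then the suitably normalized Fekete polynomials of $E$ have filled Julia sets which contain $E$ and converge to it. The proof takes about a page and uses only Lagrange's formula, compactness and connectedness. Theorem \ref{t:main} is Lindsey's theorem \cite[Theorem 2.2]{Lin15}, and deducing it requires only the Jordan curve theorem in addition. Corollary \ref{c:annulus} and Theorems \ref{t:several} and \ref{t:rational} recover her companion results, and are not needed for Theorem \ref{t:main}.

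\subsection*{Acknowledgments}
The plan of mapping the inside of the curve into a small disk and sending the outside far away is Lindsey's \cite{Lin15}. Fekete polynomials were brought to this problem by Lindsey and Younsi \cite{LY}, whose paper is the closest earlier work. Both of our lemmas are classical in substance. Lemma \ref{l:dominate} is a form of the interpolation estimate at Fekete points \cite{Fek} which underlies the extremal function of Leja and Siciak \cite{Sic}. Lemma \ref{l:separate} says that $E$ is polynomially convex, and its proof is a variant of Runge's device of moving a pole \cite{Run}. The point of this paper is that these two elementary facts can replace all of the analysis in the earlier proofs.

\section{Fekete points and polynomial Julia sets}

Throughout this section, $E\subset\C$ is a compact set with nonempty interior such that $\C\setminus E$ is connected. Put
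$$D=\diam E,\qquad d(z)=\dist(z,E),\qquad \|p\|=\max_{z\in E}|p(z)|.$$
For each $n\geq 2$, choose \emph{Fekete points} $z_1,\dots,z_n\in E$, that is, points which maximize $\prod_{i<j}|z_i-z_j|$. They exist because $E$ is compact, and they are distinct because $E$ is infinite. Fix a closed disk in $E$, with center $t$ and radius $r>0$, and define
$$\omega_n(z)=\prod_{j=1}^n(z-z_j),\qquad q_n=\frac{\omega_n}{\|\omega_n\|},\qquad P_n=t+r\,q_n.$$

We need $q_n$ to be large away from $E$. The first lemma says that $q_n$ is large wherever some polynomial of lower degree, bounded by $1$ on $E$, is large. The second supplies such polynomials, one point at a time.

\begin{lemma}\label{l:dominate}
If $p$ is a polynomial with $\deg p<n$ and $\|p\|\leq 1$, then
$$|q_n(z)|\geq\frac{|p(z)|}{nD}\,d(z)\qquad\textrm{for all } z\in\C\setminus E.$$
\end{lemma}

\begin{proof}
Moving $z_j$ to another point $x\in E$ cannot increase the maximized product, so
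$$\prod_{i\neq j}|x-z_i|\leq\prod_{i\neq j}|z_j-z_i|=|\omega_n'(z_j)|.$$
Multiplying by $|x-z_j|\leq D$ gives $\|\omega_n\|\leq D\,|\omega_n'(z_j)|$. By Lagrange's interpolation formula,
\[
|p(z)|=\Biggl|\sum_{j=1}^n\frac{p(z_j)\,\omega_n(z)}{\omega_n'(z_j)\,(z-z_j)}\Biggr|\leq\frac{nD\,|q_n(z)|}{d(z)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:separate}
For each $a\in\Chat\setminus E$ there is a polynomial $p$ with $\|p\|\leq 1$ and $|p(a)|>2$.
\end{lemma}

\begin{proof}
For $a=\infty$, any nonconstant polynomial of norm $1$ will do. Let $W$ be the set of points $b\in\C\setminus E$ such that $|p(b)|>\|p\|$ for some polynomial $p$. Passing to a power of $p$ makes the ratio $|p(b)|/\|p\|$ as large as we like, so it suffices to show that $W=\C\setminus E$.

The set $W$ is open, and $p(z)=z$ shows that it is nonempty. If it is not all of the connected set $\C\setminus E$, then some $a\in\C\setminus E$ lies in $\overline{W}$ but not in $W$. Since $d(a)>0$, we can choose $b\in W$ with $|a-b|<d(b)/3$. Choose $p$ with $p(b)=1$ and $\|p\|\leq 1/2$. Then
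$$g(z)=\frac{1-p(z)}{z-b}$$
is a polynomial. Since $a\notin W$, we have $|p(a)|\leq 1/2$, and therefore
$$|g(a)|\geq\frac{1/2}{|a-b|}>\frac{3/2}{d(b)}\geq\|g\|.$$
Thus $a\in W$, a contradiction.
\end{proof}

\begin{theorem}\label{t:trap}
Fix $\epsilon>0$. For all sufficiently large $n$,
$$E\subset\cK(P_n)\subset\{z\in\C: d(z)<\epsilon\}.$$
\end{theorem}

\begin{proof}
Since $\|q_n\|=1$, the polynomial $P_n$ maps $E$ into the chosen disk, which lies in $E$. Hence $E\subset\cK(P_n)$.

Let $F=\{z\in\C: d(z)\geq\epsilon\}$. By Lemma \ref{l:separate}, the compact set $F\cup\{\infty\}$ is covered by finitely many open sets $\{z\in\Chat:|p(z)|>2\}$ with $\|p\|\leq1$. Let $m$ be an integer exceeding the degrees of these finitely many polynomials $p$. Their powers $p^{\lfloor n/m\rfloor}$ have degree less than $n$, so Lemma \ref{l:dominate} gives
\begin{equation}\label{e:growth}
|q_n(z)|\geq\frac{2^{\lfloor n/m\rfloor}}{nD}\,d(z)\qquad\textrm{for all } z\in F.
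\end{equation}
The coefficient of $d(z)$ tends to infinity with $n$, so for large $n$ it exceeds $(2+D/\epsilon)/r$. Every point of $E$ is within $D$ of $t$, and so
$$d(P_n(z))\geq r\,|q_n(z)|-D\geq 2\,d(z)\qquad\textrm{for all } z\in F.$$
Thus $P_n$ maps $F$ into itself, and each iteration at least doubles the distance to $E$. Hence $F\subset\cL(P_n)$.
\end{proof}

The conclusions of \cite[Theorem 1.6]{Lin15} now follow for our polynomials. In the setting of that theorem, $A$ is the closure of a bounded open annulus, $A_0$ and $A_\infty$ are the bounded and unbounded components of $\Chat\setminus A$, and $\gamma$ is a core curve: a Jordan curve in the interior of $A$ which separates $A_0$ from $A_\infty$.

\begin{corollary}\label{c:annulus}
Let $E$ be the closed Jordan domain bounded by $\gamma$. For all sufficiently large $n$,
$$A_0\subset\cK(P_n),\qquad A_\infty\subset\cL(P_n),\qquad \cJ(P_n)\subset A,$$
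and $\cJ(P_n)$ meets every path which joins $\partial A_0$ to $\partial A_\infty$.
\end{corollary}

\begin{proof}
Let $\epsilon=\dist(\gamma,\C\setminus A)>0$. A segment from $A_\infty$ to $E$ meets $\gamma$, so $d\geq\epsilon$ on $A_\infty$. Theorem \ref{t:trap} gives $\overline{A_0}\subset E\subset\cK(P_n)$ and $\overline{A_\infty}\subset\cL(P_n)$. The boundary of $\cK(P_n)$ therefore misses the open sets $A_0$ and $A_\infty$, and it meets every path between their closures.
\end{proof}

\section{Hausdorff distance and Jordan curves}

It remains to turn the two inclusions of Theorem \ref{t:trap} into three distance estimates. The Hausdorff distance $d_H(X,Y)$ is the infimum of the numbers $\eta$ such that each point of either set lies within Euclidean distance $\eta$ of the other set. When both sets contain a neighborhood of $\infty$, the point $\infty$ is disregarded. We use the Jordan curve theorem in its usual form: the complement of a Jordan curve in the plane has exactly two components, one of them bounded, and the curve is the boundary of each.

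\begin{theorem}[Lindsey]\label{t:main}
Let $J\subset\C$ be a Jordan curve, let $I$ and $O$ be the bounded and unbounded components of $\Chat\setminus J$, and let $\delta>0$. In every sufficiently large degree there is a polynomial $P$ such that
\begin{enumerate}
\item $d_H(I,\cK(P))<\delta$,
\item $d_H(J,\cJ(P))<\delta$,
\item $d_H(O,\cL(P))<\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E=I\cup J$ and $\eta=\delta/3$. Since $J=\partial O$ is compact, there is a finite set $S\subset O\cap\C$ such that each point of $J$ is within $\eta$ of $S$. Apply Theorem \ref{t:trap} with $\epsilon=\min\{\eta,\dist(S,E)\}$, and let $P=P_n$ with $n$ large. Then $E\subset\cK(P)$ and $S\subset\cL(P)$. Moreover $d(z)=\dist(z,J)$ for $z\notin I$, so
\begin{equation}\label{e:near}
\textrm{every point of }\cK(P)\setminus I\textrm{ is within }\eta\textrm{ of }J.
\end{equation}

(i) We have $I\subset\cK(P)$, and by \eqref{e:near} the rest of $\cK(P)$ is within $\eta$ of $J\subset\overline{I}$.

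(ii) Since $I$ is an open subset of the closed set $\cK(P)$, we have $\cJ(P)\subset\cK(P)\setminus I$. By \eqref{e:near}, each point of $\cJ(P)$ is within $\eta$ of $J$. Conversely, each point of $J\subset\cK(P)$ is joined to $S\subset\cL(P)$ by a segment of length at most $\eta$, and this segment meets $\cJ(P)$.

(iii) We have $\cL(P)\subset O$. By \eqref{e:near} the rest of $O$ is within $\eta$ of $J$, hence within $2\eta$ of $S\subset\cL(P)$.

All three distances are therefore at most $2\eta<\delta$.
\end{proof}

\section{Several curves and rational maps}

Lindsey approximates two further kinds of sets by means of rational maps \cite[Theorems 3.3 and 3.4]{Lin15}. For the first kind, polynomials are known to suffice \cite{Lin16,LY}, and the argument above shows this as well.

\begin{theorem}\label{t:several}
Theorem \ref{t:main} remains true if $I$ is a finite union of bounded Jordan domains with disjoint closures, $J=\partial I$, and $O=\Chat\setminus\overline{I}$.
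\end{theorem}

\begin{proof}
By Janiszewski's theorem, if neither of two disjoint compact sets separates the plane, then their union does not. So Theorem \ref{t:trap} applies to $E=\overline{I}$. We still have $J=\partial I=\partial O$, and the proof of Theorem \ref{t:main} is unchanged.
\end{proof}

For the second kind we follow \cite{Lin15} in adding a term which is large outside an annulus to one which is large in its hole.

\begin{theorem}\label{t:rational}
Let $A\subset\C$ be a closed annulus bounded by two disjoint Jordan curves, and let $\delta>0$. There is a rational map $R$ with an attracting fixed point at $\infty$ such that
$$d_H(A,\cK(R))<\delta,\qquad d_H(\partial A,\cJ(R))<\delta,\qquad d_H(\Chat\setminus A,\cL(R))<\delta.$$
\end{theorem}

\begin{proof}
Pick $c\in A_0$ and put $\mu(z)=1/(z-c)$. Let $q_n$ and $q_n^*$ be the polynomials of Section 1 for the closed Jordan domains $E=A\cup A_0$ and $E^*=\mu(A\cup A_\infty)$. The symbols $d$ and $D$ refer to $E$. Choose a closed disk in $A$ with center $t$ and radius $2r$, and set
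$$R_n=t+r\,q_n+r\,q_n^*\circ\mu.$$
This map has a pole of order $n\geq2$ at $\infty$, so $\infty$ is an attracting fixed point. On $A$, both $|q_n|$ and $|q_n^*\circ\mu|$ are at most $1$, so $R_n(A)\subset A$.

Fix $\epsilon>0$, and let $F_0$ and $F_\infty$ be the parts of $\{z\in\C:\dist(z,A)\geq\epsilon\}$ in $A_0$ and $A_\infty$. On $F_\infty=\{d\geq\epsilon\}$ we have $|q_n^*\circ\mu|\leq1$, so for large $n$ the estimate \eqref{e:growth} gives
$$d(R_n(z))\geq r\,|q_n(z)|-r-D\geq 2\,d(z).$$
Hence $F_\infty\subset\cL(R_n)$. On $F_0$ we have $|q_n|\leq1$. Also $\mu(F_0)$ is a compact subset of $\Chat\setminus E^*$, so \eqref{e:growth} for $E^*$ shows that $q_n^*\circ\mu\to\infty$ uniformly on $F_0$. Thus $R_n(F_0)\subset F_\infty\cup\{\infty\}$ for large $n$, and
$$A\subset\cK(R_n)\subset\{z\in\C:\dist(z,A)<\epsilon\}.$$
Use these inclusions in place of Theorem \ref{t:trap} in the proof of Theorem \ref{t:main}, with $I$ the interior of $A$, $J=\partial A$ and $O=\Chat\setminus A$. This gives the three estimates.
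\end{proof}

\section{Discussion}

The proof in \cite{Lin15} rests on the exterior Riemann map, two convergence theorems of Curtiss, and the Jordan--Schoenflies theorem. The later proofs in \cite{Lin16,LY,BKS,BEL} all pass through Green's function. The shortest earlier deduction that we know is in \cite[Section 5]{LY}. It starts from Hilbert's lemniscate theorem, which provides a polynomial of modulus at most $1$ on $E$ and greater than $1$ outside a given neighborhood of $E$. That theorem carries the difficulty. It is proved in \cite{LY}, as in \cite[Section 5.5]{Ran}, for the same polynomials $q_n$ that we use. The proof needs the existence of Green's function, Bernstein's lemma, Harnack's inequality, and the Fekete--Szeg\H{o} theorem that transfinite diameter equals capacity.

Those tools identify the exact rate at which $q_n$ grows, but the dynamics requires only that it grows. We therefore compare $q_n$ with powers of finitely many fixed polynomials instead of with Green's function. The comparison loses a factor of order $n$, while the powers gain an exponential factor. The resulting estimate \eqref{e:growth} proves Hilbert's theorem for $E$ along the way. Because it contains the factor $d(z)$, it also controls the orbits all the way to $\infty$.

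Two other approaches reach different conclusions. Runge's theorem, applied to a locally constant function as in \cite{FHLT}, produces rational maps with prescribed basins, but it allows poles near the curve and so does not yield polynomials. The dendrite Julia sets of \cite{BP} approximate any continuum, but a dendrite has no interior, so it cannot satisfy part (iii) of Theorem \ref{t:main} for small $\delta$.

Our polynomials are not those of \cite{Lin15}, and we prove nothing about that particular family. Like hers, they are given by an explicit formula in $n$ points, and these points need not be exact maximizers. Start with any $n$ distinct points of $E$, and move one of them within $E$ whenever doing so more than doubles $\prod_{i<j}|z_i-z_j|$. The product is bounded, so the process stops. Lemma \ref{l:dominate} holds for the resulting points with $2D$ in place of $D$, and Theorem \ref{t:trap} follows as before.

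Leja points are easier still to compute. They are chosen one at a time, each maximizing the product of its distances to the earlier ones. Lindsey and Younsi show by potential theory that they can also be used to approximate shapes.

\bigskip

\noindent\textbf{Question.} Is there an equally elementary proof of Theorem \ref{t:trap} with Leja points in place of Fekete points?

\end{document}
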